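\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Cliques are not extremal for colouring random subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C15}

\begin{document}

\begin{abstract}
For each fixed $p\in(0,1)$ we construct $k$-chromatic graphs whose $p$-random subgraphs need at most $2/3+o(1)$ times as many colours as that of $K_k$. This disproves a 2018 conjecture of Berkowitz, Devlin, Lee, Reichard and Townley.
\end{abstract}
\maketitle

\section{Introduction}

Much is known about the chromatic number of the random graph $G_{n,p}$ (see e.g.~\cite{JLR}), but very little about that of a random subgraph of an arbitrary graph. Write $G_p$ for the graph obtained from $G$ by keeping each edge independently with probability $p$. Throughout, $p\in(0,1)$ is fixed and $b=1/(1-p)$. Our subject is the following question: \emph{how small can $\chi(G_p)$ typically be when $\chi(G)=k$?}

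For $G=K_k$, a theorem of Bollob\'as~\cite{Bol} says that with high probability
\begin{equation}\label{clique}
\chi(G_p)=(1+o(1))\frac{k}{2\log_b k},
\end{equation}
and Bukh asked whether $\E\chi(G_{1/2})=\Omega(k/\log k)$ for every $k$-chromatic $G$ (see~\cite{BKN}). A product colouring gives $\E\chi(G_{1/2})\ge\sqrt k$, and an argument of Alon, Krivelevich and Sudakov~\cite{AKS} gives $\Omega(k/\log n)$, where $n=|V(G)|$. Shinkar~\cite{Shi} answered Bukh's question for graphs with independence number $O(n/k)$, and Mohar and Wu~\cite{MW} proved its analogue for the fractional chromatic number.

In the other direction, no example improving on \eqref{clique} seems to have been known. Berkowitz, Devlin, Lee, Reichard and Townley~\cite{BDLRT} conjectured that for $p\le 1/2$ there is none; more precisely, that $K_k$ minimises $\E\chi(G_p)$ among $k$-chromatic graphs. They proved this for planar graphs and for $k<4$. We show that the conjecture fails for every $p$, and by a constant factor.

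\begin{theorem}\label{mt1}
For fixed $p\in(0,1)$ there are graphs $G$ with $\chi(G)=k$ and
\[
\E\chi(G_p)\le(1+o(1))\frac{k}{3\log_b k}\qquad\text{as }k\to\infty.
\]
\end{theorem}

The closest earlier result is due to Bukh, Krivelevich and Narayanan~\cite{BKN}, who showed that cliques are not extremal for the corresponding question about degeneracy. Like them, we use so many copies of a small structure that one of the copies is likely to lose an exceptional set of edges.

The constant $3$ arises as $2+1$. Passing to a random subgraph saves a factor $2\log_b k$ on a clique, and a factor $\log_b k$ on a graph that is coloured greedily. Our $G$ has pieces of both kinds, the cliques being called \emph{rows}. The pieces are wired together so that, in any colouring of $G$ with few colours, \emph{some} row must avoid a large set of colours used on the greedy pieces. Thus in $G$ the two requirements add. In $G_p$ the special row can be taken to be the exceptional one, which needs almost no colours, and then all the other pieces can share a palette.

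The wiring uses the fact that large independent sets in a power of a complete graph single out a coordinate. This goes back to Greenwell and Lov\'asz~\cite{GL} (see also~\cite{ADFS}), and its use for making a colouring encode a choice is familiar from hardness of approximation~\cite{DMR}. The greedy pieces are game trees of an on-line colouring strategy, another standard device (see e.g.~\cite{KW}).

Since $\chi(G_p)\le\chi(G)$, Theorem~\ref{mt1} follows from the next statement, which is the one we prove.

\begin{theorem}\label{mt2}
For any $p\in(0,1)$, $\eps>0$ and large enough $k$, there is a graph $G$ with $\chi(G)=k$ and
\[
\pr\left(\chi(G_p)>(1+\eps)\frac{k}{3\log_b k}\right)<e^{-k}.
\]
\end{theorem}

Nothing of the kind happens for the fractional chromatic number $\chi_f$. Mohar and Wu~\cite{MW} showed that $\chi_f(G)=k$ implies $\chi_f(G_{1/2})\ge k/(8\log_2(4k))$ with high probability. Refining their argument, we obtain a constant that matches \eqref{clique}, so in the fractional setting cliques \emph{are} asymptotically extremal.

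\begin{theorem}\label{mt3}
If $\chi_f(G)=k\ge 1$ and $d=\lceil\log_b(e^2k)\rceil$, then
\[
\pr\left(\chi_f(G_p)\ge\frac{k}{2d+2}\right)\ge 1-e^{-2d}.
\]
\end{theorem}

We do not know whether the $3$ in Theorem~\ref{mt1} can be increased, and Bukh's question about the order of magnitude remains open.

Section~\ref{s:pre} collects three elementary tools. Theorems~\ref{mt2} and~\ref{mt3} are proved in Sections~\ref{s:proof} and~\ref{s:frac} respectively.

\section{Preliminaries}\label{s:pre}

Let $\ell,q\ge2$. We call members of $[q]^\ell$ \emph{words}. A set $S$ of words is \emph{intersecting} if any two of its members agree in some coordinate. It is \emph{large} if $|S|>\ell^2q^{\ell-2}$, and \emph{small} otherwise.

\begin{proposition}\label{words}
If $S\subseteq[q]^\ell$ is large and intersecting, then there is a unique pair $(\alpha,a)\in[\ell]\times[q]$ such that $u_\alpha=a$ for all $u\in S$. Moreover, for any $B\subseteq[q]$ with $|B|\le\ell$, some $u\in S$ has $u_\beta\notin B$ for all $\beta\ne\alpha$.
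\end{proposition}

In this situation we call $(\alpha,a)$ the \emph{centre} of $S$ and say that $S$ \emph{points to} $\alpha$. (A small set points nowhere.)

The next two statements provide the savings of $2\log_b k$ and $\log_b k$ mentioned above. The arguments are those of~\cite{Bol} and~\cite{GM}, but we need very small failure probabilities. For a fixed $\delta\in(0,1)$ and a large integer $r$, set
\begin{equation}\label{st}
s=\lfloor\delta r\rfloor\quad\text{and}\quad t=\lfloor(2-\delta)\log_b s\rfloor.
\end{equation}
In a rooted tree, a \emph{root path} is a path starting at the root, and a vertex is not counted among its own ancestors.

\begin{proposition}\label{cliques}
For large enough $r$,
\[
\pr(\chi(G_{rt,p})>r+s)\le\exp(-r^{3/2}).
\]
\end{proposition}

\begin{proposition}\label{greedy}
Let $\T$ be a rooted tree with $n$ vertices whose root paths have at most $L$ vertices. Let $J$ be a graph on the same vertex set, formed by joining each vertex to at most $(1-\delta)r\log_b r$ of its ancestors. Then
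\[
\pr(\chi(J_p)>r+s)\le n\big(L\exp(-r^\delta)\big)^s.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{words}]
Suppose no coordinate is constant on $S$. Fix $u\in S$, and for each $\alpha$ choose $v^\alpha\in S$ with $v^\alpha_\alpha\ne u_\alpha$. Any member of $S$ agrees with $u$ in some coordinate $\alpha$, and then with $v^\alpha$ in some coordinate $\beta\neq\alpha$. So $|S|\le\ell(\ell-1)q^{\ell-2}$, a contradiction. Two constant coordinates would give $|S|\le q^{\ell-2}$, so $(\alpha,a)$ is unique. Finally, at most $(\ell-1)|B|q^{\ell-2}<|S|$ words have $a$ in position $\alpha$ and a member of $B$ in some other position.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{cliques}]
Let $X$ be the number of independent $t$-sets in $G_{s,p}$ and $\mu=\E X$. Janson's inequality (see~\cite[Theorem~2.14]{JLR}), applied to the complement of $G_{s,p}$, gives $\pr(X=0)\le\exp(-\mu^2/(2\overline\Delta))$. Here $\overline\Delta$ is the sum, over ordered pairs of (possibly equal) $t$-sets sharing at least two vertices, of the probability that both are independent. Two uniformly random $t$-sets share exactly $j$ vertices with probability at most $\binom tj(t/s)^j$, so
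\[
\overline\Delta/\mu^2\le\sum_{j=2}^t x_j,\quad\text{where }x_j=\big(t^2b^{(j-1)/2}/s\big)^j.
\]
Now $\log x_j$ is convex in $j$, and for large $r$ we have $x_t\le(t^2s^{-\delta/2})^t\le bt^4/s^2=x_2$. So the sum is at most $tx_2$, and $\pr(X=0)\le\exp(-s^2/(2bt^5))$.

Thus the probability that some $s$ vertices of $G_{rt,p}$ include no independent $t$-set is at most $2^{rt}\exp(-s^2/(2bt^5))\le\exp(-r^{3/2})$. If there are no such $s$ vertices, we remove independent $t$-sets (at most $r$ of them) until fewer than $s$ vertices remain, and give each remaining vertex its own colour.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{greedy}]
Process the vertices in an order in which ancestors come first. On reaching $v$, reveal which edges from $v$ to its ancestors lie in $J_p$, and give $v$ the least colour in $[r]$ not appearing at the other end of one of these edges. If there is no such colour, call $v$ \emph{stuck} and leave it uncoloured.

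Condition on the process before $v$, and let $d_c$ be the number of ancestors of colour $c$ that are joined to $v$ in $J$. Since $\sum_cd_c\le(1-\delta)r\log_br$, convexity shows that $v$ is stuck with probability
\[
\prod_{c=1}^r(1-b^{-d_c})\le\exp\Big(-\sum_{c=1}^rb^{-d_c}\Big)\le\exp\big(-rb^{-(1-\delta)\log_br}\big)=\exp(-r^\delta).
\]
So any $s$ given vertices are all stuck with probability at most $\exp(-sr^\delta)$, and the probability that some root path contains $s$ stuck vertices is at most $nL^s\exp(-sr^\delta)$.

If there is no such path, give each stuck $v$ the colour $r+j$, where $j$ is the number of stuck vertices on the root path ending at $v$. Each edge of $J$ joins a vertex to an ancestor, so the resulting colouring of $J_p$ is proper.
\end{proof}

\section{Proof of the main result}\label{s:proof}

From now on $\ell=9$, $\delta\in(0,1/10]$ and $q=\lceil4\ell^2\delta^{-\ell-1}\rceil$. Let $D$ and $m$ be positive integers with $m\le3D$, and set
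\begin{equation}\label{K}
K=qm+\lfloor(1-\delta)qD\rfloor\le4qD\quad\text{and}\quad L=Kq^\ell+1.
\end{equation}

The heart of the construction is the following gadget. Every colouring of it has about $qD$ colour classes pointing to one and the same coordinate. Yet if we fix any coordinate and discard the edges whose ends differ in it, each vertex keeps only about $D$ edges to its ancestors.

\begin{lemma}\label{gadget}
There is a rooted tree $\T$, with a word $w(x)\in[q]^\ell$ and a set $N(x)$ of ancestors of $x$ assigned to each vertex $x$, such that:
\begin{enumerate}[(a)]
\item root paths have at most $L$ vertices, and $|\T|\le LK^L$;
\item for each $x\in\T$ and $\alpha\in[\ell]$, at most $(1+\delta)D-1$ vertices $y\in N(x)$ have $w(y)_\alpha=w(x)_\alpha$;
\item if $\varphi:\T\to[K]$ satisfies $\varphi(x)\ne\varphi(y)$ whenever $y\in N(x)$ and whenever $w(x)$ and $w(y)$ differ in every coordinate, then for some $\alpha\in[\ell]$ there are more than $(1-\delta)qD$ colours $\gamma$ for which the (intersecting) set $\{w(x):\varphi(x)=\gamma\}$ points to $\alpha$.
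\end{enumerate}
\end{lemma}

\begin{proof}
We think of presenting words one at a time to an opponent who colours them from $[K]$. A vertex of $\T$ records the replies so far, and its word is our next move.

Formally, the vertices of $\T$ are finite sequences from $[K]$, the ancestors of a sequence being its proper initial segments. We define $\T$ by induction on length. Let $x=(\gamma_1,\ldots,\gamma_h)$, with $h\ge0$, and write $x^j=(\gamma_1,\ldots,\gamma_j)$. Suppose $x^0,\ldots,x^{h-1}$ have been put in $\T$ and given words. We say that \emph{$x$ gives colour $\gamma_j$ to $x^{j-1}$} (for $j\in[h]$), and set
\[
S_\gamma(x)=\{w(x^{j-1}):j\in[h],\ \gamma_j=\gamma\}\qquad(\gamma\in[K]).
\]
We put $x$ in $\T$ iff
\begin{enumerate}[(i)]
\item each $S_\gamma(x)$ is intersecting;
\item the $h$ pairs $(w(x^{j-1}),\gamma_j)$ are distinct; and
\item for each $\alpha\in[\ell]$, there are at most $(1-\delta)qD$ colours $\gamma$ for which $S_\gamma(x)$ points to $\alpha$.
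\end{enumerate}
(In particular the empty sequence is in $\T$.) The next claim supplies $w(x)$ and $N(x)$.

\begin{claim}\label{move}
If $x$ satisfies \textup{(i)--(iii)}, then $w(x)$ and $N(x)$ can be chosen so that \textup{(b)} holds at $x$ and, for each $\gamma$ with $w(x)\in S_\gamma(x)$, some member of $N(x)$ is given colour $\gamma$ by $x$.
\end{claim}

We first finish the proof of the lemma. Part (b) is part of the claim. By (ii), sequences in $\T$ have length at most $Kq^\ell$, which gives (a).

Given $\varphi$ as in (c), let $x^0$ be the empty sequence and, as long as $x^{j-1}\in\T$, form $x^j$ by appending $\gamma_j:=\varphi(x^{j-1})$ to $x^{j-1}$. Let $x=x^h$ be the first of these sequences not in $\T$. The colours $x$ gives to its initial segments are those given by $\varphi$, so
\begin{equation}\label{contain}
S_\gamma(x)\subseteq\{w(y):\varphi(y)=\gamma\}\quad\text{for all }\gamma.
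\end{equation}
The sets on the right are intersecting, so $x$ satisfies (i). It also satisfies (ii). Otherwise, since $x^{h-1}$ satisfies (ii), we would have $w(x^{h-1})\in S_{\gamma_h}(x^{h-1})$, and Claim~\ref{move} would give a $y\in N(x^{h-1})$ with $\varphi(y)=\gamma_h=\varphi(x^{h-1})$.

So $x$ violates (iii) for some $\alpha$. An intersecting superset of a set pointing to $\alpha$ also points to $\alpha$ (by uniqueness of centres), so \eqref{contain} gives (c).
\end{proof}

\begin{proof}[Proof of Claim~\ref{move}]
Write $S_\gamma$ for $S_\gamma(x)$. Let $c(\alpha,a)$ be the number of $\gamma$'s for which $S_\gamma$ is large with centre $(\alpha,a)$, and set
\[
A_\alpha=\{a\in[q]:c(\alpha,a)\le D-1\}.
\]
By (iii) we have $\sum_ac(\alpha,a)\le(1-\delta)qD$, so $|A_\alpha|\ge\delta q$ for each $\alpha$. The sizes of the small $S_\gamma$'s sum to at most $K\ell^2q^{\ell-2}\le4\ell^2Dq^{\ell-1}$. Hence there is a $w\in A_1\times\cdots\times A_\ell$ for which the number of $\gamma$'s with $S_\gamma$ small and $w\in S_\gamma$ is at most
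\[
4\ell^2Dq^{\ell-1}/(\delta q)^\ell\le\delta D.
\]

Set $w(x)=w$. We form $N(x)$ by choosing, for each $\gamma$ of one of the following two kinds, a single ancestor $y$ to which $x$ gives colour $\gamma$.
\begin{itemize}
\item If $S_\gamma$ is small and contains $w$, we choose $y$ with $w(y)=w$.
\item If $S_\gamma$ is large with centre $(\beta,w_\beta)$ for some $\beta$, we choose $y$ so that $w(y)$ agrees with $w$ in coordinate $\beta$ only. This is possible by Proposition~\ref{words}, with $B=\{w_1,\ldots,w_\ell\}$.
\end{itemize}
Every $\gamma$ with $w\in S_\gamma$ is of one of these kinds. For a given $\alpha$, the $y$'s with $w(y)_\alpha=w_\alpha$ comprise at most $\delta D$ of the first kind and exactly $c(\alpha,w_\alpha)\le D-1$ of the second.
\end{proof}

We can now describe our graph $G$, which depends on one further integer $M\ge\ell$. Each vertex $x$ of $G$ will have a \emph{profile} $f_x:[M]\to\{0,1,\ldots,q\}$.

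\medskip\noindent
\textbf{Rows.} For each $i\in[M]$ there is a \emph{row} $R_i$ of $qm$ vertices, split into sets $R_{i,1},\ldots,R_{i,q}$ of size $m$. For $x\in R_{i,a}$ we set $f_x(i)=0$, and $f_x(j)=a$ for all $j\ne i$.

\medskip\noindent
\textbf{Trees.} For each partition $\pi=(I_1,\ldots,I_\ell)$ of $[M]$ into $\ell$ nonempty intervals (listed from left to right), there is a copy $\T_\pi$ of the vertex set of $\T$, with its words $w(x)$ and sets $N(x)$. For $x\in\T_\pi$ we set $f_x(j)=w(x)_\alpha$ for $j\in I_\alpha$. Note that such a profile takes at most $\ell$ values, none of them $0$.

\medskip\noindent
\textbf{Edges.} The rows and trees are pairwise disjoint, and we join distinct $x$ and $y$ if
\begin{enumerate}[(E1)]
\item they lie in the same row; or
\item they lie in the same $\T_\pi$, and $y\in N(x)$ or $x\in N(y)$; or
\item $f_x(j)\ne f_y(j)$ for all $j\in[M]$.
\end{enumerate}

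\begin{lemma}\label{lower}
For any $M\ge\ell$, we have $\chi(G)>K$.
\end{lemma}

\begin{proof}
Suppose $\varphi:V(G)\to[K]$ is a proper colouring. Say a colour $\gamma$ is \emph{tied} to a nonempty interval $I\subseteq[M]$ (\emph{with value} $a\in[q]$) if, for every $B\subseteq[q]$ with $|B|\le\ell$, some tree vertex $x$ has
\[
\varphi(x)=\gamma,\qquad f_x(j)=a\ \text{ for }j\in I,\qquad f_x(j)\notin B\ \text{ for }j\notin I.
\]
We need two observations.

First, \emph{no colour is tied to two disjoint intervals}. For suppose $\gamma$ is tied to $I$, and also, with value $a'$, to an interval $I'$ disjoint from $I$. Take $x$ as in the definition for $I$, with $B=\{a'\}$. Then take $y$ as in the definition for $I'$, with $B$ the range of $f_x$. For $j\in I'$ we have $f_x(j)\ne a'=f_y(j)$, while for $j\notin I'$ the value $f_y(j)$ is outside the range of $f_x$. So $x$ and $y$ are adjacent by (E3), though both have colour $\gamma$.

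Second, \emph{a colour tied to $\{i\}$ does not appear on $R_i$}. For given $y\in R_{i,a'}$, take $x$ as in the definition, with $B=\{a'\}$. Then $f_x(j)\ne a'=f_y(j)$ for $j\ne i$, and $f_x(i)\ne0=f_y(i)$, so $x$ and $y$ are adjacent.

Call an interval \emph{popular} if more than $(1-\delta)qD$ colours are tied to it. For any $\pi=(I_1,\ldots,I_\ell)$, the edges (E2) and (E3) ensure that Lemma~\ref{gadget}(c) applies to the restriction of $\varphi$ to $\T_\pi$. If $\alpha$ is the coordinate it provides, then by Proposition~\ref{words} each colour it counts is tied to $I_\alpha$. Thus
\begin{equation}\label{popular}
\text{every $\pi$ has a popular part.}
\end{equation}

On the other hand, since $5(1-\delta)qD>K$, our first observation shows that there are no five pairwise disjoint popular intervals. So some set $P$ of at most four points meets all popular intervals. (Repeatedly take the least right endpoint of a popular interval not yet met; the intervals used are pairwise disjoint.) The points of $P$ and the gaps around them partition $[M]$ into at most nine intervals. Refining if necessary, we get a $\pi$ in which each point of $P$ is a part by itself.

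By \eqref{popular} this $\pi$ has a popular part, which meets $P$ and is therefore a singleton $\{i\}$. The clique $R_i$ uses $qm$ colours, and by our second observation none of them is tied to $\{i\}$. So $K>qm+(1-\delta)qD$, contradicting \eqref{K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt2}]
Fix $\delta\in(0,1/10]$ with $3(1+\delta)^2/(3-4\delta)<1+\eps$. This also fixes $q$, and implied constants below depend only on $p$ and $\delta$. Let $r$ be the least positive integer with $(3-4\delta)qr\log_br\ge k$, so that
\begin{equation}\label{r}
qr=(1+o(1))\frac{k}{(3-4\delta)\log_bk}.
\end{equation}
With $s$ and $t$ as in \eqref{st}, we build $G$ using
\[
m=rt,\qquad D=\lfloor(1-2\delta)r\log_br\rfloor,\qquad M=\lceil r^2b^{rq^2t^2}\rceil.
\]
For large $k$ we have $m\le2r\log_br\le3D$ and
\[
K=\big(2-\delta+(1-\delta)(1-2\delta)+o(1)\big)qr\log_br\ge(3-4\delta)qr\log_br\ge k,
\]
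so $\chi(G)>k$ by Lemma~\ref{lower}. Note also that $k$, $K$ and $L$ are $O(r\log r)$, and that
\begin{equation}\label{sizes}
\log M=O(r\log^2r)\quad\text{and}\quad\log|\T|=O(r\log^2r).
\end{equation}

For each $\pi$ and $\alpha\in[\ell]$, let $J^{\pi,\alpha}$ be the subgraph of $G$ with vertex set $\T_\pi$ whose edges are the pairs $xy$ with $y\in N(x)$ and $w(y)_\alpha=w(x)_\alpha$. We consider three events:
\begin{enumerate}[(A)]
\item $\chi(G_p[R_i])\le r$ for some $i\in[M]$;
\item $\chi(G_p[R_{j,a}])\le r+s$ for all $j\in[M]$ and $a\in[q]$;
\item $\chi(G_p\cap J^{\pi,\alpha})\le r+s$ for all $\pi$ and $\alpha$.
\end{enumerate}
A fixed partition of a row into $r$ sets of size $qt$ consists of independent sets of $G_p$ with probability $b^{-r\binom{qt}2}\ge r^2/M$. The rows are disjoint, so (A) fails with probability at most $\exp(-r^2)$. By Proposition~\ref{cliques}, (B) fails with probability at most $Mq\exp(-r^{3/2})$. Since $(1+\delta)D\le(1-\delta)r\log_br$, Lemma~\ref{gadget}(b) allows us to apply Proposition~\ref{greedy} to each $J^{\pi,\alpha}$, so (C) fails with probability at most
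\[
\ell M^\ell|\T|\big(L\exp(-r^\delta)\big)^s.
\]
By \eqref{sizes}, these three bounds sum to $\exp(-\Omega(r^{1+\delta}))$, which is less than $e^{-k}$ for large $k$.

Suppose then that (A)--(C) hold. Fix $i$ as in (A), and for each $\pi$ let $\alpha(\pi)$ be the index of the part of $\pi$ containing $i$. Choose $g:V(G)\to[r+s]$ that properly colours each of the (vertex-disjoint) graphs
\[
G_p[R_i],\qquad G_p[R_{j,a}]\ \ (j\ne i,\ a\in[q]),\qquad G_p\cap J^{\pi,\alpha(\pi)}\ \ (\text{all }\pi).
\]
We check that $x\mapsto(f_x(i),g(x))$ is a proper colouring of $G_p$. Let $xy$ be an edge of $G_p$ with $f_x(i)=f_y(i)$. It is not of type (E3). If it is of type (E1), it lies inside $R_i$ or inside some $R_{j,a}$ with $j\ne i$. If it is of type (E2), it belongs to some $J^{\pi,\alpha(\pi)}$. In either case $g(x)\ne g(y)$.

Thus, using $q\ge1/\delta$ and \eqref{r}, we have for large $k$
\[
\chi(G_p)\le(q+1)(r+s)\le(1+\delta)^2qr\le(1+\eps)\frac{k}{3\log_bk}.
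\]
Any induced subgraph of $G$ with chromatic number exactly $k$ now has the required property.
\end{proof}

The construction also says something when $p$ is very close to $1$. Take $D=m=1$. Then $\chi(G)>(2-\delta)q$ by Lemma~\ref{lower}, while by Lemma~\ref{gadget}(b) the $(q+1)$-colouring $x\mapsto f_x(i)$ is proper on all edges not inside $R_i$. For any $p<1$, the probability that some row loses all its edges tends to $1$ as $M\to\infty$. So there are graphs of a fixed large chromatic number for which this number is nearly halved by deleting edges at a prescribed, arbitrarily small rate.

\section{Proof of the fractional result}\label{s:frac}

Recall that $\chi_f(G)$ is the largest total weight of a nonnegative weighting of $V(G)$ in which each independent set has weight at most $1$. As in~\cite{MW}, we order the vertices by weight and take a union bound only over sets that are dense in some initial segment.

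\begin{proof}[Proof of Theorem~\ref{mt3}]
Let $\rho$ be such a weighting with total weight $k$. List the vertices as $v_1,\ldots,v_n$ with $\rho(v_1)\ge\cdots\ge\rho(v_n)$, and write $V_y=\{v_j:j\le y\}$. For $U\subseteq V(G)$ set $\sigma(U)=e(G[U])-d|U|$, and note that
\begin{equation}\label{super}
\sigma(U\cup U')\ge\sigma(U)+\sigma(U')-\sigma(U\cap U').
\end{equation}
Call $U$ \emph{dense} if $\sigma(U)>0$; this requires $|U|>2d$. The probability that some dense $U\subseteq V_{k|U|}$ is independent in $G_p$ is at most
\[
\sum_{u>2d}\binom{\lfloor ku\rfloor}{u}b^{-du}\le\sum_{u>2d}(ekb^{-d})^u\le\sum_{u>2d}e^{-u}<e^{-2d}.
\]
Assume there is no such $U$. It is enough to show that each independent set $I$ of $G_p$ has $\rho(I)\le2d+2$.

Run through $I$ in the above order, accepting a vertex unless this would create a dense set of accepted vertices. Let $A$ and $X$ be the sets of accepted and rejected vertices. Since $A$ has no dense subset, $G[A]$ is $2d$-degenerate, hence $(2d+1)$-colourable, and so $\rho(A)\le2d+1$.

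Each $v\in X$ lies in a dense set $U_v$ consisting of $v$ and some earlier members of $A$. Suppose $X\cap V_j\ne\emptyset$, and let $U$ be the union of the sets $U_v$ with $v\in X\cap V_j$. Each of these sets meets the union of the others in a subset of $A$, so adding them one at a time and using \eqref{super} shows that $U$ is dense. Since $U\subseteq I\cap V_j$, our assumption gives $j>k|U|\ge k|X\cap V_j|$. Thus $|X\cap V_j|\le j/k$ for every $j$, and (with $\rho(v_{n+1})=0$)
\[
\rho(X)=\sum_{j=1}^n\big(\rho(v_j)-\rho(v_{j+1})\big)|X\cap V_j|\le\frac1k\sum_{j=1}^n\big(\rho(v_j)-\rho(v_{j+1})\big)j=1.
\]
So $\rho(I)=\rho(A)+\rho(X)\le2d+2$, as required.
\end{proof}

\end{document}
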